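\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{booktabs}
\usepackage[margin=1in]{geometry}

\newcommand\real{\mathbb{R}}
\newcommand\tran{\mathsf{T}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\rd}{\,\mathrm{d}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newtheorem{proposition}{Proposition}

\title{Optimal dose-escalation designs and the cost of escalation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a dose-escalation trial, cohort $k$ may receive only the placebo and the lowest $k$ of $n$ doses. When the cohorts have their own effects, D- and A-optimal designs for this constraint have been available only by numerical search. We find the D-optimal approximate design for every $n$ and all cohort sizes. Each cohort dilutes the previous cohort's allocation with the new dose, in a proportion given by a recursion with one unknown. We then quantify the information lost to the constraint. Out of $n$ equal cohorts, the best design asymptotically loses $\frac32(4\pi^2n)^{1/3}$ under the D-criterion and $(n\log^4n/(3\pi^2))^{1/3}$ under the A-criterion. Under Kiefer's $\Phi_p$ criterion the loss has order $n^{1/3}$ for $p<1$ and $n^{p/(p+2)}$ for $p>1$. The optimal designs are therefore asymptotically as efficient as unconstrained ones, while the D-efficiencies of the halving and Senn designs tend to $1/2$ and $1/4$.
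\end{abstract}

\section{Introduction}

A company testing a drug on people for the first time starts with a low dose and moves up only after seeing that it was tolerated. A crop testing station can sow only the varieties that have been bred so far. A panel rating machine learning models can see only those already released. In each case the treatments arrive one at a time and the conditions drift. An early treatment can then be compared to a late one only through periods in which several treatments were used together. The investigator has to decide how much of each period to spend on the newcomer, and which older treatments to repeat.

In this paper we solve that allocation problem exactly for the D-criterion. We also find how much precision is lost because the treatments are not all available from the start, with sharp constants for the D- and A-criteria.

The problem was formulated by \citet{bail:2009}, who treated the cohorts of a dose-escalation trial as blocks. She suggested three principles: give no treatment to more than half of a cohort, use as many treatments in each cohort as safety permits, and spread the same subjects over one more cohort than there are doses. Her halving designs improve greatly on the Senn design \citep{senn:1997}, which splits each cohort evenly between the placebo and the newest dose. That work did not identify the best design.

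Later progress has mostly been computational. \citet{hain:clar:2014} give numerical methods for A-, MV-, D- and E-optimal designs, and \citet{duar:2022} use mixed integer nonlinear programming. The closest analytical work is by \citet{rosa:harm:2017}. They change the goal to comparing each dose with the placebo, and prove that the Senn design is then optimal under the E, MV and latest variance criteria. We know of no earlier description of the D-optimal design for general $n$, or of the growth rate of the loss under the D- or A-criterion.

Section~\ref{sec:setup} gives the model. Section~\ref{sec:dopt} shows that there is a unique D-optimal design and that it never changes the odds between two treatments once both are available. The $n(n+1)/2$ free proportions reduce to one number that can be found by bisection. This design obeys Bailey's first two principles, but after the first cohort it gives the new dose to strictly less than half of the subjects.

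The remaining sections take $n$ equal cohorts. We let $L_p^*$ measure, in cohorts, the least possible loss under the $\Phi_p$ criterion of \citet{kief:1974}, where $p=0$ is the D-criterion and $p=1$ is the A-criterion. We prove that as $n\to\infty$,
\begin{equation}\label{eq:main}
L_0^*\sim\frac32(4\pi^2n)^{1/3},\qquad
L_1^*\sim\Bigl(\frac{n\log^4n}{3\pi^2}\Bigr)^{1/3},\qquad
L_p^*\asymp\begin{cases}n^{1/3},&0<p<1\\ n^{p/(p+2)},&1<p<\infty.\end{cases}
\end{equation}
Section~\ref{sec:cost} handles $p=0$, where the optimal design follows a cycloid in the limit. Section~\ref{sec:lower} has the lower bound for $p=1$. Section~\ref{sec:bands} matches it with a design that revisits old treatments according to an inverse square law. Section~\ref{sec:other} covers the other values of $p$, and Section~\ref{sec:discussion} describes the limits of these results.

The statistical interest in these designs goes back to the TeGenero trial of 2006, reviewed by \citet{senn:2007}. Its plan had four cohorts, each with six volunteers on a new dose and two on placebo. All six who got the drug in the first cohort needed critical care. That outcome shows why the constraint cannot be dropped. The plan also shows how much can be gained within the constraint. In the model below, its D-efficiency relative to the optimal proportions is about $48$\%.

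\section{Setup}\label{sec:setup}

The treatments are a placebo, labeled $0$, and doses $1,\dots,n$, with $n\ge2$. Cohort $k=1,\dots,n$ has size $m_k>0$. A subject in cohort $k$ who gets treatment $i$ has response
$$Y=\tau_i+\beta_k+\varepsilon,$$
where the $\tau_i$ and $\beta_k$ are fixed unknown effects, and the errors are uncorrelated with mean $0$ and variance $\sigma^2$.

A design is a list of probability vectors $w_1,\dots,w_n\in\real^{n+1}$, where $w_{ki}$ is the fraction of cohort $k$ that gets treatment $i$. The escalation constraint is that $w_{ki}=0$ for $i>k$. These are approximate designs, so $m_kw_{ki}$ need not be an integer. After eliminating the cohort effects, the information matrix for $\tau$ is $C/\sigma^2$ for
$$C=\sum_{k=1}^nm_kV(w_k),\qquad V(w)=\diag(w)-ww^\tran.$$
Here $f^\tran V(w)f$ is the variance of $f_i$ when $i$ is drawn from $w$. The eigenvalues of $C$ are $0=\lambda_0\le\lambda_1\le\dots\le\lambda_n$. A D-optimal design maximizes $\prod_{j=1}^n\lambda_j$. Because the rows of $C$ sum to zero, that product is $n+1$ times the determinant of $C$ with row and column $0$ removed. The same design is therefore D-optimal for comparisons to the placebo.

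For $0\le a\le1$ we have the mixture identity
\begin{equation}\label{eq:mix}
V((1-a)w+aw')=(1-a)V(w)+aV(w')+a(1-a)(w'-w)(w'-w)^\tran.
\end{equation}
Pooling cohorts can thus only increase $C$. Bailey's extended designs have an extra unconstrained cohort. By~\eqref{eq:mix} it is best for that cohort to share its proportions with cohort $n$, and so extended designs are covered by enlarging $m_n$. Her third principle also follows from~\eqref{eq:mix}, by trimming every cohort and pooling the trimmed subjects.

Two summaries of a design will be important:
$$r_i=\sum_{k}m_kw_{ki}\qquad\text{and}\qquad S_k=\sum_{l\ge k}m_l\sum_{i<k}w_{li}.$$
The first is the replication of treatment $i$. The second counts the subjects who could have had dose $k$ but got something lower. With $S_{n+1}=0$, we have $\sum_{i\ge k}r_i=\sum_{l\ge k}m_l-S_k$, and so
\begin{equation}\label{eq:balance}
r_0=S_1\qquad\text{and}\qquad r_k=m_k+S_{k+1}-S_k,\quad1\le k\le n.
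\end{equation}

From Section~\ref{sec:cost} on, we take equal cohorts and choose units so that $m_k=1$. The loss of a design is
$$L_p=\sum_{j=1}^n\frac{\lambda_j^{-p}-1}p\quad\text{for $p>0$},\qquad L_0=-\sum_{j=1}^n\log\lambda_j,$$
and $L_p^*$ is its minimum over designs. The loss is infinite if $\lambda_1=0$, and it is nondecreasing in $p$. Without the constraint, the best design splits every cohort evenly and has $\lambda_j=n/(n+1)$ for $j\ge1$. The $\Phi_p$ efficiency relative to that design is $(1+1/n)(1+pL_p/n)^{-1/p}$, interpreted as a limit at $p=0$. This is $1-(1+o(1))L_p/n$ when $L_p\to\infty$ and $L_p/n\to0$, which is the sense in which $L_p$ counts lost cohorts. For cohorts of $m$ subjects, the average variance of the estimated differences $\tau_i-\tau_{i'}$ is exactly $(2\sigma^2/m)(1+L_1/n)$.

Let $\phi_p(\lambda)=(\lambda^{-p}-1)/p+\lambda-1$ and $\phi_0(\lambda)=\lambda-1-\log\lambda$. These functions are convex and nonnegative, and they vanish at $\lambda=1$. Since $\tr(C)=n-\sum_kw_k^\tran w_k$,
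\begin{equation}\label{eq:split}
L_p=\sum_{j=1}^n\phi_p(\lambda_j)+\sum_{k=1}^nw_k^\tran w_k.
\end{equation}
We write $a\sim b$ when $a/b\to1$, and $a\asymp b$ when $a/b$ is bounded away from $0$ and $\infty$. Implied constants may depend on $p$.

\section{The D-optimal design}\label{sec:dopt}

Let $e_0,\dots,e_n$ be the coordinate vectors. For $a_1,\dots,a_n\in(0,1)$, the \emph{dilution design} has
$$w_k=(1-a_k)w_{k-1}+a_ke_k,\qquad w_0=e_0.$$
Taking every $a_k=1/2$ gives a halving design. We first find the best dilution design and then show that nothing else is as good.

Put $v_k=e_k-w_{k-1}$ and $T_k=\sum_{l\ge k}m_l\prod_{k<j\le l}(1-a_j)$. Then $r_k=a_kT_k$ and $S_k=(1-a_k)T_k$, so that $T_k=r_k+S_k=m_k+S_{k+1}$. Equation~\eqref{eq:mix} gives $V(w_k)=(1-a_k)V(w_{k-1})+a_k(1-a_k)v_kv_k^\tran$, and therefore
\begin{equation}\label{eq:diag}
C=\sum_{k=1}^nc_kv_kv_k^\tran,\qquad c_k=a_k(1-a_k)T_k=\frac{r_kS_k}{m_k+S_{k+1}}.
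\end{equation}
With coordinate $0$ removed, the $v_k$ form a triangular matrix with unit diagonal. It follows that $\prod_{j=1}^n\lambda_j=(n+1)\prod_kc_k=(n+1)e^{-G(S)}/m_n$, where
\begin{equation}\label{eq:G}
G(S)=-\sum_{i=0}^n\log r_i+\sum_{k=2}^n\log\Bigl(1+\frac{m_{k-1}}{S_k}\Bigr)
\end{equation}
and the $r_i$ come from~\eqref{eq:balance}. This factorization is a form of the weighted spanning tree count for Ferrers graphs due to \citet{ehre:2004}.

Let $\mathcal S$ be the set of $S\in\real^n$ with all $S_k>0$ and all $r_k>0$. It is nonempty, bounded, open and convex. Every point of $\mathcal S$ comes from a dilution design, as we see by setting $a_k=r_k/(r_k+S_k)$ and working down from $T_n=m_n$. The function $G$ is strictly convex on $\mathcal S$, because $-\log S_1$ and each $\log(1+m_{k-1}/S_k)$ are strictly convex in their arguments and the other terms are convex. It diverges at the boundary, and so it has exactly one stationary point.

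\begin{proposition}\label{prop:dopt}
For any $m_1,\dots,m_n>0$, the equations $S_1=r_1$, $S_{n+1}=0$ and
\begin{equation}\label{eq:rec}
\begin{split}
S_{k+1}&=S_k+r_k-m_k,\qquad 1\le k\le n,\\
\frac1{r_{k+1}}&=\frac1{r_k}+\frac1{S_{k+1}}-\frac1{S_{k+1}+m_k},\qquad 1\le k<n,
\end{split}
\end{equation}
have exactly one solution with $S\in\mathcal S$. The dilution design with $a_k=r_k/(r_k+S_k)$ is the unique D-optimal design among all designs that obey the escalation constraint.
\end{proposition}

\begin{proof}
The equations are~\eqref{eq:balance} together with $\nabla G=0$, which gives the first claim. Let $C$ belong to the resulting design, and for contrasts $x$ put $\|x\|_C^2=x^\tran C^+x$. By~\eqref{eq:diag}, the $v_k$ are an orthogonal basis for this norm with $\|v_k\|_C^2=1/c_k$.

Let $\rho_0=0$ and $\rho_k=\|e_k-w_k\|_C^2$. Because $e_k-w_k=(1-a_k)v_k$,
$$\rho_k=\frac{(1-a_k)^2}{c_k}=\frac1{r_k}-\frac1{T_k},\qquad\text{while}\qquad\frac{a_k^2}{c_k}=\frac1{S_k}-\frac1{T_k}.$$
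The stationarity equations say that $1/r_k-1/S_k=\rho_{k-1}$ for $1\le k\le n$. That is,
\begin{equation}\label{eq:pyth}
\rho_k=\rho_{k-1}+a_k^2/c_k.
\end{equation}
For $i<k$ we have $e_i-w_k=(e_i-w_{k-1})-a_kv_k$, and the first term is in the span of $v_1,\dots,v_{k-1}$. Induction using~\eqref{eq:pyth} now shows that $\|e_i-w_k\|_C^2=\rho_k$ for every $i\le k$.

Next let $w'_1,\dots,w'_n$ be any design, with matrix $C'$. It uses only $i\le k$ in cohort $k$, so
$$\tr(C^+V(w'_k))=\sum_{i\le k}w'_{ki}\|e_i-w'_k\|_C^2=\rho_k-\|w'_k-w_k\|_C^2.$$
The case $w'=w$ shows that $\sum_km_k\rho_k=n$. Applying the arithmetic-geometric mean inequality to the eigenvalues of $C^+C'$ on the space of contrasts yields
$$\prod_{j=1}^n\Bigl(\frac{\lambda'_j}{\lambda_j}\Bigr)^{1/n}\le\frac{\tr(C^+C')}n=1-\frac1n\sum_{k=1}^nm_k\|w'_k-w_k\|_C^2,$$
and the right side is below $1$ unless $w'=w$.
\end{proof}

The last step is the equivalence argument of \citet{kief:wolf:1960}, in the geometric form of \citet{titt:1975}. What is special here is that one norm places every $w_k$ at the center of a sphere through $e_0,\dots,e_k$.

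The optimal design uses every permitted treatment in every cohort. Equation~\eqref{eq:pyth} gives $1-2a_k=c_k\rho_{k-1}$, so $a_1=1/2$ and $a_k<1/2$ for $k\ge2$. Bailey's first two principles are thus necessary for D-optimality, and the halving design is never D-optimal. From~\eqref{eq:rec}, the replications satisfy $r_0=r_1>r_2>\dots>r_n$.

To compute the design we guess $S_1$ and run~\eqref{eq:rec} forward. As long as they remain positive, all of the $S_k$ and $r_k$ increase with the guess, so bisection finds the value that makes $S_{n+1}=0$. For two cohorts of size one it is $S_1=(3+\sqrt3)/6$. Table~\ref{tab:dopt} has some more cases.

\begin{table}[t]
\centering
\begin{tabular}{cclcc}
\toprule
$n$&$S_1$&$a_1,\dots,a_n$&Halving&Senn\\
\midrule
2&0.7887&.50\ \ .42&0.99&0.81\\
3&0.9818&.50\ \ .40\ \ .39&0.97&0.70\\
4&1.1225&.50\ \ .39\ \ .36\ \ .37&0.95&0.64\\
5&1.2307&.50\ \ .39\ \ .34\ \ .33\ \ .36&0.93&0.59\\
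8&1.4476&.50\ \ .38\ \ .32\ \ .29\ \ .28\ \ .28\ \ .30\ \ .34&0.87&0.51\\
\bottomrule
\end{tabular}
\caption{\label{tab:dopt}D-optimal designs when every $m_k=1$. The last two columns are the D-efficiencies of the halving and Senn designs relative to the optimal one.}
\end{table}

\section{Cost of escalation}\label{sec:cost}

Now let $m_k=1$ and write $N=n+1$. A dilution design has $L_0=G(S)-\log N$, and since $\sum_ir_i=n$,
$$G(S)=1+\sum_{i=0}^n\phi_0(r_i)+\sum_{k=2}^n\log\Bigl(1+\frac1{S_k}\Bigr).$$
The two sums pull in opposite directions. The second is small when the $S_k$ are large, so that the cohorts are well linked. The first is small when the replication is even, which by~\eqref{eq:balance} keeps the $S_k$ small.

If $S_k\approx N^{2/3}y(k/N)$, then $G$ is about $N^{1/3}\int_0^1(y'^2/2+1/y)\rd t$. This is the action of a body that rises and falls under inverse square gravity, whose minimizers were studied by \citet{gord:1977}. We will need only the explicit path. Let $\kappa=(4\pi^2)^{1/3}$ and define $y$ on $[0,1]$ by the cycloid
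$$t=\frac{u-\sin u}{2\pi},\qquad y(t)=\frac{1-\cos u}\kappa,\qquad0\le u\le2\pi.$$
Direct calculation gives $y'=(2\pi/\kappa)\cot(u/2)$ and
\begin{equation}\label{eq:cycloid}
y''=-\frac1{y^2},\qquad\int_0^1y'^2\rd t=\int_0^1\frac{\rd t}y=\kappa.
\end{equation}
Also $y\asymp d^{2/3}$ and $y'=O(d^{-1/3})$ for $d=\min(t,1-t)$.

Our lower bounds use multipliers built from $y$. Fix $\delta\in(0,1/2)$, let $t_i$ be the point of $[\delta,1-\delta]$ nearest to $i/N$, and for $\alpha=\alpha_n>0$ put
$$\psi_i=\alpha y'(t_i)\qquad\text{and}\qquad g_k=\psi_{k-1}-\psi_k\ge0.$$
For large $n$ we have $\psi_0=\psi_1$. Summing by parts in~\eqref{eq:balance} then shows that every design has
\begin{equation}\label{eq:parts}
\sum_{i=0}^n\psi_i(r_i-1)=\sum_{k=2}^ng_kS_k-\psi_1.
\end{equation}
As $n\to\infty$ with $\delta$ fixed, $\max_i|\psi_i|=O(\alpha)$, and by~\eqref{eq:cycloid},
\begin{equation}\label{eq:mult}
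\sum_{i=0}^n\psi_i^2\le(\kappa+o(1))\alpha^2N\qquad\text{and}\qquad g_k\sim\frac\alpha{Ny(k/N)^2},
\end{equation}
the latter uniformly over $\delta N+1\le k\le(1-\delta)N$. We write $\kappa_\delta=\int_\delta^{1-\delta}y^{-1}\rd t$, which tends to $\kappa$ as $\delta\to0$.

\begin{proposition}\label{prop:kepler}
As $n\to\infty$, $L_0^*\sim\frac32(4\pi^2n)^{1/3}$. If $k/n\to t\in(0,1)$, then the D-optimal design has $n^{2/3}a_k\to1/y(t)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:dopt}, $L_0^*=\min_{\mathcal S}G-\log N$. For the upper bound take
$$S_k=\min\{N^{2/3}y(k/N),\,(N-k)/2\},\qquad1\le k\le N.$$
This sequence is concave and its last increment is at least $-1/2$, so $r_k\ge1/2$ for $k\ge1$ and $S\in\mathcal S$. The second entry is the smaller one for only boundedly many $k$. Those indices and $r_0$ contribute $O(1)$ to $G$. For the others we use $\phi_0(1+z)=z^2/2+O(|z|^3)$ with $z_k=r_k-1$. Here $\sum|z_k|^3=O(\log n)$, and $\sum z_k^2\le N^{1/3}\int y'^2$ by Cauchy--Schwarz. Also $\sum1/S_k\le N^{1/3}\int1/y$, because $1/y$ is convex. Therefore $G(S)\le\frac32\kappa N^{1/3}+O(\log n)$.

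For the lower bound we use two elementary inequalities, valid for $r,S>0$, $\psi<1$ and $g\ge0$:
\begin{align*}
\phi_0(r)&\ge\psi(r-1)+\psi+\log(1-\psi),\\
\log\Bigl(1+\frac1S\Bigr)+gS&\ge\frac1{1+S}+gS=2\sqrt g-g+\frac{(1-\sqrt g(1+S))^2}{1+S}.
\end{align*}
Take $\alpha=N^{-1/3}$ and let $R_k\ge0$ be the last fraction evaluated at $(g_k,S_k)$. Then $\psi_i+\log(1-\psi_i)=-\psi_i^2/2+O(1/N)$ and $\sum_kg_k=O(\alpha)$. Adding the inequalities and using~\eqref{eq:parts} and~\eqref{eq:mult} gives
$$G(S)\ge\Bigl(2\kappa_\delta-\frac\kappa2-o(1)\Bigr)N^{1/3}+\sum_{k=2}^nR_k$$
uniformly over $\mathcal S$. Letting $n\to\infty$ and then $\delta\to0$ proves the first claim.

At the optimal $S$, the two bounds give $\limsup N^{-1/3}\sum_kR_k\le2(\kappa-\kappa_\delta)$. For $k$ in the range of~\eqref{eq:mult}, $R_k=\sqrt{g_k}(\xi_k+1/\xi_k-2)$ with
$$\xi_k=\sqrt{g_k}(1+S_k)\sim\frac{1+S_k}{N^{2/3}y(k/N)},$$
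and $\sqrt{g_k}\ge N^{-2/3}$ for large $n$ because $y\le2/\kappa<1$. Since $\delta$ is arbitrary, the piecewise linear function through the points $(k/N,N^{-2/3}S_k)$ converges to $y$ in measure. It is concave because the optimal $r_k$ decrease, so it converges uniformly on compact subsets of $(0,1)$, with bounded slopes there. Hence $r_k\to1$ and $a_k=r_k/(r_k+S_k)\sim n^{-2/3}/y(t)$.
\end{proof}

The D-efficiency of the best design therefore tends to $1$. The halving design has $c_k=(2-2^{k-n})/4$, so its efficiency tends to $1/2$. The Senn design has $\prod_j\lambda_j=(n+1)4^{-n}$, so its efficiency tends to $1/4$.

\section{A lower bound on the average variance}\label{sec:lower}

The A-criterion is more sensitive than the D-criterion to small eigenvalues, which come from contrasts that vary slowly with the dose. We begin by separating those eigenvalues from the cost of uneven replication. For $\lambda\ge0$ let
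\begin{equation}\label{eq:chi}
\chi(\lambda)=\max_{|\psi|\le1}\Bigl\{\psi(\lambda-1)-\bigl(1-\sqrt{1-\psi}\,\bigr)^2\Bigr\}
=\begin{cases}\phi_1(\lambda),&\lambda\ge2^{-1/2}\\ 2\sqrt2-2-\lambda,&\lambda\le2^{-1/2}.\end{cases}
\end{equation}
This function is convex, nonnegative and $1$-Lipschitz, with $\chi(0)<1$. It also satisfies $\phi_1(\lambda)-\chi(\lambda)\ge\max(0,1/\lambda-3)$.

We use two standard matrix facts from \citet[Chapter 9]{mars:2011}. First, the sum of a convex function over the eigenvalues of a symmetric matrix is at least its sum over the diagonal. Second, if $K$ is positive semidefinite with eigenvalues $\mu_1\ge\dots\ge\mu_{n+1}$, then $\tr(CK)\ge\sum_{j=0}^n\lambda_j\mu_{j+1}$.

The differences $r_i-C_{ii}$ are nonnegative and sum to $\sum_kw_k^\tran w_k$. The first fact then gives $\sum_{j=1}^n\chi(\lambda_j)\ge\sum_i\chi(r_i)-\sum_kw_k^\tran w_k-1$. By~\eqref{eq:split}, every design has
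\begin{equation}\label{eq:twoparts}
L_1\ge\sum_{i=0}^n\chi(r_i)+\sum_{j=1}^J\frac1{\lambda_j}-3J-1,\qquad0\le J\le n.
\end{equation}

\begin{proposition}\label{prop:alower}
As $n\to\infty$, $L_1^*\ge(1-o(1))\bigl(n\log^4n/(3\pi^2)\bigr)^{1/3}$.
\end{proposition}

\begin{proof}
Put $J=\lfloor n^{1/3}\rfloor$ and $H=2\log(n)/(3\pi)$, and use the multipliers of Section~\ref{sec:cost} with $\alpha=H^{2/3}N^{-1/3}$. They tend to zero uniformly, so $(1-\sqrt{1-\psi_i})^2=(1+o(1))\psi_i^2/4$. Equations~\eqref{eq:parts}, \eqref{eq:mult} and~\eqref{eq:chi} give
\begin{equation}\label{eq:chisum}
\sum_i\chi(r_i)\ge\sum_{k=2}^ng_kS_k-\Bigl(\frac\kappa4+o(1)\Bigr)\alpha^2N.
\end{equation}
Let $z_k=e_0+\dots+e_{k-1}$. Then $z_k^\tran V(w_l)z_k$ is zero for $l<k$ and at most $z_k^\tran w_l$ for $l\ge k$, so $z_k^\tran Cz_k\le S_k$. For $K=\sum_{k=2}^ng_kz_kz_k^\tran$, the second matrix fact gives $\sum_kg_kS_k\ge\sum_{j=1}^J\lambda_j\mu_{j+1}$. Therefore
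\begin{equation}\label{eq:amgm}
\sum_{k=2}^ng_kS_k+\sum_{j=1}^J\frac1{\lambda_j}\ge2\sum_{j=1}^J\sqrt{\mu_{j+1}}.
\end{equation}

It remains to bound the $\mu_j$, which do not depend on the design. Fix an integer $Q\ge1$. Let $k_0=\lceil\delta N\rceil$, $M=\lfloor((1-\delta)N-k_0)/Q\rfloor$ and $k_q=k_0+qM$. For $1\le q\le Q$ let $\gamma_q$ be the least $g_k$ with $k_{q-1}<k\le k_q$, and put $\Gamma=M\sum_q\sqrt{\gamma_q}$.

For each $q$ and $1\le s<M$, let $X_k=\sin(\pi s(k-k_{q-1})/M)$ when $k_{q-1}\le k\le k_q$, with $X_k=0$ otherwise. Define $x\in\real^{n+1}$ by $x_i=X_{i+1}-X_i$, so that $z_k^\tran x=X_k$. The vectors $X$ for distinct pairs $(q,s)$ are orthogonal, and so are the vectors $x$. Moreover
$$x^\tran x=4\sin^2\Bigl(\frac{\pi s}{2M}\Bigr)X^\tran X\le\Bigl(\frac{\pi s}M\Bigr)^2X^\tran X.$$
Given $j\le J+1$, keep the pairs with $s\le(j+Q)M\sqrt{\gamma_q}/\Gamma$. For large $n$ these all have $s<M$, and there are at least $j$ of them. On their span,
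$$x^\tran Kx=\sum_kg_kX_k^2\ge\frac{\Gamma^2}{\pi^2(j+Q)^2}\,x^\tran x.$$
The Courant--Fischer theorem gives $\sqrt{\mu_j}\ge\Gamma/(\pi(j+Q))$. The right side of~\eqref{eq:amgm} is then at least $(2\Gamma/\pi)(\log J-O(1))\sim H\Gamma$.

By~\eqref{eq:mult}, $\Gamma/\sqrt{\alpha N}$ tends to the lower Riemann sum $\kappa_{\delta,Q}$ for $\kappa_\delta$ on $Q$ equal intervals. Our choice of $\alpha$ makes $H\sqrt{\alpha N}=\alpha^2N=H^{4/3}N^{1/3}$, and $J$ is of smaller order. Combining~\eqref{eq:twoparts}, \eqref{eq:chisum} and~\eqref{eq:amgm},
$$L_1^*\ge\Bigl(\kappa_{\delta,Q}-\frac\kappa4-o(1)\Bigr)H^{4/3}N^{1/3}.$$
Now let $Q\to\infty$ and $\delta\to0$, and note that $(3\kappa/4)^3H^4=\log^4(n)/(3\pi^2)$.
\end{proof}

\section{Banded designs}\label{sec:bands}

To match that bound we group the treatments into $B=\lceil n^{1/3}\rceil$ consecutive bands. Let
$$\eta=\frac\pi{B+1},\qquad\theta_b=b\eta,\qquad\Lambda=\frac{2N}{B+1}\qquad\text{and}\qquad x_b=\Lambda\sin^2\theta_b.$$
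Then $\sum_{b=1}^Bx_b=N$. Band $b$ has $\ell_b$ treatments, where $\ell_b$ is $x_b$ rounded up or down so as to keep the total at $N$. We take $n$ large enough that every $\ell_b\ge2$.

Cohort $k$ is in stage $b$ if $b$ is the highest band contained in $\{0,\dots,k\}$. Stage $b$ then has $\ell_b^+$ cohorts, where $\ell_b^+=\ell_{b+1}$ for $b<B$ and $\ell_B^+=1$. With $d_b=\min(b,B+1-b)$,
\begin{equation}\label{eq:sizes}
x_b\asymp\ell_b\asymp\ell_b^+\asymp d_b^2\qquad\text{and}\qquad|\ell_b^+-\ell_b|=O(d_b).
\end{equation}
The $O(1)$ cohorts before stage $1$ get only the placebo. They add nothing to $C$, and we leave them out of the counts below.

Now choose links $F_{bc}=F_{cb}\ge0$ for $b\ne c$, with $\sum_cF_{bc}\le\epsilon\ell_b^+$ for all $b$ and some $\epsilon\le1/2$. Each cohort in stage $b$ assigns a fraction $F_{bc}/\ell_b^+$ of its subjects to each band $c<b$ and the rest to band $b$. Within a band it uses all treatments equally. Every treatment in band $b$ then has replication
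$$\bar r_b=\frac{\ell_b^++U_b}{\ell_b}\asymp1,\qquad\text{where}\quad U_b=\sum_{c>b}F_{bc}-\sum_{c<b}F_{bc}.$$
Let $0=\nu_0\le\nu_1\le\dots\le\nu_{B-1}$ be the eigenvalues of the quadratic form $\mathcal E(f)=\sum_{b<c}F_{bc}(f_b-f_c)^2$ relative to $\sum_b\ell_bf_b^2$.

\begin{proposition}\label{prop:band}
For $p>0$, the banded design has
$$L_p\le\sum_{b=1}^B\ell_b\phi_p(\bar r_b)+\frac1{p(1-\epsilon)^p}\sum_{j=1}^{B-1}\nu_j^{-p}+O(B).$$
\end{proposition}

\begin{proof}
A contrast within band $b$ is orthogonal to every $w_k$, so it is an eigenvector of $C$ with eigenvalue $\bar r_b$. These eigenvalues contribute $\sum_b(\ell_b-1)(\bar r_b^{-p}-1)/p$ to $L_p$. That equals $\sum_b\ell_b\phi_p(\bar r_b)+O(B)$, because $\bar r_b\asymp1$ and $\sum_b\ell_b(\bar r_b-1)=1-\ell_1=O(1)$.

The other $B$ eigenvalues, including $\lambda_0$, belong to vectors that take a constant value $f_b$ on each band $b$. Such a vector has squared length $\sum_b\ell_bf_b^2$. A cohort in stage $b$ puts weight at least $1-\epsilon$ on band $b$, so its variance for this vector is at least $(1-\epsilon)\sum_{c<b}(F_{bc}/\ell_b^+)(f_b-f_c)^2$. The sum over all cohorts is at least $(1-\epsilon)\mathcal E(f)$. In increasing order, these eigenvalues are therefore at least $(1-\epsilon)\nu_j$.
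\end{proof}

For the A-criterion we take, with $h>0$ to be chosen,
\begin{equation}\label{eq:links}
F_{bc}=h\Lambda\eta^2W(\theta_b,\theta_c),\qquad W(\theta,\theta')=\frac{\sin^2\theta\,\sin^2\theta'}{(\cos\theta-\cos\theta')^2}.
\end{equation}
For nearby bands this is close to the inverse square law $hx_b/(b-c)^2$. Its advantage is that the spectrum can be found exactly, from a trigonometric sum of the kind studied by \citet{calo:1979}.

\begin{proposition}\label{prop:spectrum}
For the links~\eqref{eq:links}, the eigenvalues of $\mathcal E(f)$ relative to $\sum_bx_bf_b^2$ are $\tilde\nu_j=h\eta^2j(2B-j)/2$ for $j=0,\dots,B-1$.
\end{proposition}

\begin{proof}
Let $P=2(B+1)$ and extend $\theta_b=b\eta$ to $b$ modulo $P$. The circulant operator
$$(Du)_b=\sum_{c\ne b}\frac{u_b-u_c}{\sin^2((\theta_b-\theta_c)/2)}$$
has the eigenvector $u_b=\sin(s\theta_b)$ for $1\le s\le B$. Its eigenvalue is
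$$2\sum_{c=1}^{P-1}\frac{\sin^2(\pi sc/P)}{\sin^2(\pi c/P)}=2s(P-s),$$
by Parseval's identity for the indicator of $s$ consecutive residues. Write $u_b=f_b\sin\theta_b$ for $1\le b\le B$. We pair $c$ with $-c$ and use
$$\frac1{\sin^2((\theta-\theta')/2)}-\frac1{\sin^2((\theta+\theta')/2)}=\frac{4\sin\theta\sin\theta'}{(\cos\theta-\cos\theta')^2}$$
to get
$$(Du)_b-f_b(D\sin\theta)_b=\frac4{\sin\theta_b}\sum_{1\le c\le B,\,c\ne b}W(\theta_b,\theta_c)(f_b-f_c).$$
For $s=j+1$ the left side is $(2s(P-s)-2(P-1))u_b=2j(2B-j)f_b\sin\theta_b$. Thus $\sum_cF_{bc}(f_b-f_c)=\tilde\nu_jx_bf_b$. These $B$ eigenvalues are distinct, so there are no others.
\end{proof}

\begin{proposition}\label{prop:aopt}
As $n\to\infty$, $L_1^*\sim\bigl(n\log^4n/(3\pi^2)\bigr)^{1/3}$. The banded design with links~\eqref{eq:links} and $h=(8\pi^4\log B)^{-1/3}$ attains this asymptotic value.
\end{proposition}

\begin{proof}
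We have $|\cos\theta-\cos\theta'|=2\sin((\theta+\theta')/2)\,|\sin((\theta-\theta')/2)|$ and $\sin\theta'\le2\sin((\theta+\theta')/2)$. Hence $W(\theta,\theta')\le\pi^2\sin^2(\theta)/(\theta-\theta')^2$ and
\begin{equation}\label{eq:crude}
F_{bc}\le\pi^2hx_b/(b-c)^2.
\end{equation}
Proposition~\ref{prop:band} therefore applies with $\epsilon=O(h)$, which tends to zero.

For $|u|\le\eta d_b/2$,
$$\frac{\sin(\theta_b+u)}{\sin(\theta_b+u/2)}=\cos\frac u2+\sin\frac u2\,\cot\Bigl(\theta_b+\frac u2\Bigr)=1+\frac u2\cot\theta_b+O\Bigl(\frac{u^2}{\sin^2\theta_b}\Bigr).$$
Since $\sin\theta_b\asymp\eta d_b$, it follows that for $1\le s\le d_b/2$,
$$F_{b,b+s}-F_{b,b-s}=hx_b\Bigl(\frac{2\eta\cot\theta_b}s+O(d_b^{-2})\Bigr).$$
By~\eqref{eq:crude}, the longer links from $b$ total $O(hx_b/d_b)$. Summing over $s$ and using~\eqref{eq:sizes},
$$|\ell_b^+-\ell_b+U_b|\le2h\eta x_b|\cot\theta_b|\log B+O(d_b).$$
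Also $x_b/(\ell_b^++U_b)=1+O(h+1/d_b)$ and $\eta^2\Lambda\to2\pi^2$. Because $\phi_1(r)=(r-1)^2/r$,
$$\ell_b\phi_1(\bar r_b)\le\bigl(1+O(h+1/d_b)\bigr)\Bigl(4\eta^2\Lambda\cos^2(\theta_b)\,h^2\log^2B+O(1+h\log B)\Bigr).$$
Now $h\log B\to\infty$, $\sum_b\cos^2\theta_b\sim B/2$ and $\sum_b1/d_b=o(B)$, so
\begin{equation}\label{eq:repcost}
\sum_b\ell_b\phi_1(\bar r_b)\le(4\pi^2+o(1))h^2B\log^2B.
\end{equation}

Proposition~\ref{prop:spectrum} gives $\sum_{j\ge1}1/\tilde\nu_j\sim B\log(B)/(\pi^2h)$, and the term $1/\tilde\nu_1=O(B/h)$ is of smaller order. To allow for rounding, fix $\delta>0$. All bands have $\ell_b\le2x_b$, and all but a bounded number $q$ of them have $\ell_b\le(1+\delta)x_b$. The Courant--Fischer theorem gives $\nu_j\ge\tilde\nu_j/2$. By restricting to vectors that vanish on the $q$ exceptions, it also gives $\nu_{j+q}\ge\tilde\nu_j/(1+\delta)$. Thus $\sum_{j\ge1}1/\nu_j\le2q/\tilde\nu_1+(1+\delta)\sum_{j\ge1}1/\tilde\nu_j$. Since $\delta$ is arbitrary, Proposition~\ref{prop:band} and~\eqref{eq:repcost} yield
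$$L_1\le(1+o(1))\Bigl(4\pi^2h^2B\log^2B+\frac{B\log B}{\pi^2h}\Bigr)=(1+o(1))\,3\pi^{-2/3}B\log^{4/3}B.$$
With $B\sim n^{1/3}$ this matches Proposition~\ref{prop:alower}.
\end{proof}

\citet{bail:2009} also requires that dose $k$ actually be used in cohort $k$. The D-optimal design does that, and banded designs need not. We can repair them by mixing in a fraction $1/n$ of the halving design. By~\eqref{eq:mix}, every eigenvalue keeps at least $1-1/n$ of its value, so a loss of size $o(n)$ grows by only $O(1)$. All of~\eqref{eq:main} therefore holds under her extra requirement too.

\section{Other criteria}\label{sec:other}

The logarithm in Proposition~\ref{prop:aopt} appears because the A-criterion sits at a transition. For $p<1$, links between nearby bands are enough. For $p>1$, the few smallest eigenvalues dominate and the links must decay more slowly than the inverse square.

\begin{proposition}\label{prop:other}
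As $n\to\infty$, $L_p^*\asymp n^{1/3}$ for $0<p<1$, and $L_p^*\asymp n^{p/(p+2)}$ for $1<p<\infty$.
\end{proposition}

\begin{proof}
For $p<1$ the lower bound follows from $L_p\ge L_0$. For $p>1$, consider any design with finite loss and let $\bar S=\max_kS_k\in(0,n]$. Taking $\psi=-s$ in~\eqref{eq:chi} shows that $\chi(r)\ge s(1-r)-s^2/4$ for $0\le s\le1$. We apply this with $s=\bar S/n$ to the terms of $S_k=\sum_{i\ge k}(1-r_i)$ at the maximizing $k$. Then~\eqref{eq:twoparts} with $J=0$ gives
\begin{equation}\label{eq:sbar}
L_p\ge L_1\ge\frac{3\bar S^2}{4n}-1.
\end{equation}
The vector $f_i=i-n/2$ is a contrast with $f^\tran f\ge n^3/12$ and
$$f^\tran Cf\le\sum_k\sum_iw_{ki}(k-i)^2\le n\sum_k\sum_iw_{ki}(k-i)=n\sum_kS_k\le n^2\bar S.$$
So $\lambda_1\le12\bar S/n$, and~\eqref{eq:split} gives $L_p\ge(n/(12\bar S))^p/p-1/p-1$. One of $\bar S^2/n$ and $(n/\bar S)^p$ is at least $n^{p/(p+2)}$, which proves the lower bound.

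For the upper bounds let $\zeta=2/(p+1)$ and $F_{bc}=h\min(\ell_b,\ell_c)|b-c|^{-1-\zeta}$. Proposition~\ref{prop:band} applies once $h$ is below a constant depending on $p$. Taking $\ell_c=0$ outside $1\le c\le B$, equation~\eqref{eq:sizes} gives $\ell_b-\min(\ell_b,\ell_{b\pm s})=O(sd_b)$ for all $s\ge1$. Hence $U_b=O(hd_bZ)$ for $Z=\sum_{s=1}^Bs^{-\zeta}$. Because $\bar r_b\asymp1$,
$$\sum_b\ell_b\phi_p(\bar r_b)=O\Bigl(\sum_b\ell_b(\bar r_b-1)^2\Bigr)=O(B+h^2BZ^2).$$

To bound $\nu_j$, split the bands into $j$ consecutive groups of $\lfloor B/j\rfloor$ or $\lceil B/j\rceil$ bands each. In a group $I$ of $s$ bands, at least $s/4$ have $d_b\ge\frac12\max_Id_c$, so $\sum_I\ell_b\asymp s\max_I\ell_b$. If $\sum_I\ell_bf_b=0$, then
$$\sum_{b<c\text{ in }I}F_{bc}(f_b-f_c)^2\ge\frac{hs^{-1-\zeta}}{\max_I\ell_b}\sum_{b<c\text{ in }I}\ell_b\ell_c(f_b-f_c)^2
=hs^{-1-\zeta}\,\frac{\sum_I\ell_b}{\max_I\ell_b}\,\sum_I\ell_bf_b^2.$$
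These are $j$ linear constraints on $f$, so $\nu_j$ is at least a constant times $h(j/B)^\zeta$. Altogether,
$$L_p=O\Bigl(B+h^2BZ^2+h^{-p}\sum_{j=1}^{B-1}(B/j)^{\zeta p}\Bigr).$$
If $p<1$, then $\zeta>1$ and $\zeta p<1$, and a small constant $h$ gives $L_p=O(B)$. If $p>1$, then $\zeta<1$ and $\zeta p>1$, and the bound is $O(B+h^2B^{3-2\zeta}+(B^\zeta/h)^p)$. We take $h=B^\zeta n^{-1/(p+2)}$, which tends to zero because $\zeta<3/(p+2)$. Then every term is $O(n^{p/(p+2)})$.
\end{proof}

Propositions~\ref{prop:kepler}, \ref{prop:aopt} and~\ref{prop:other} together establish~\eqref{eq:main}. The exponent $p/(p+2)$ tends to $1$ as $p\to\infty$, and under the limiting E-criterion the constraint does cost a fixed fraction of the information. Only the last cohort can use dose $n$, so $C_{nn}\le1/4$ and $\lambda_1\le(n+1)/(4n)$.

\section{Discussion}\label{sec:discussion}

An escalation trial has to link its cohorts by repeating old doses, and every repeat takes a subject away from the high doses that have the fewest chances to be used. Proposition~\ref{prop:dopt} settles that tradeoff for the D-criterion. With three or four doses, halving gives up very little. With more, it pays to introduce each dose on a smaller share of its cohort and keep it in use for longer.

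No fixed share is efficient in a long trial. A design that gives half of every cohort to one treatment has $\tr(C)\le3n/4$. A design that spreads half of every cohort evenly over all earlier treatments has $\bar S\ge n/8$, and then~\eqref{eq:sbar} keeps its A-efficiency away from $1$.

The limits in~\eqref{eq:main} are approached slowly, and for small $n$ one should use the recursion~\eqref{eq:rec}. For the A-criterion we have the sharp asymptotic value but no finite $n$ formula like that one. The banded designs serve to prove the upper bounds, and we do not propose them as clinical protocols. We have not treated the MV-criterion, random cohort effects or early stopping.

Our lower bounds apply to exact designs as they stand. In the other direction, a cohort of $m>n+1$ subjects can give treatment $i$ to at least $(m-n-1)w_{ki}$ of them. Adding subjects never reduces information, so this rounding keeps at least a fraction $1-(n+1)/m$ of the efficiency. When the cohorts are small compared to $n$, the integer constraints matter and the dilution design is best used as a starting point for a numerical search.

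\end{document}
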